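\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{corollary}{\begin{trivlist}\item[]{\bf Corollary }\it}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark }}{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pf}{\mathit{Pf}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Mod $2^e$ ranks of the matchings connectivity matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matchings connectivity matrix records which pairs of perfect matchings on $k$ points form a Hamiltonian cycle. Its rank is known to grow exponentially in $k$, with base $\sqrt2$ modulo 2 and with base 4 over the rationals. Here the base is determined modulo every power of 2. It is always a sum or a product of two numbers of the form $2\cos(\pi/2^i)$. Modulo 4, 8 and 16 it equals $1.847\ldots$, $2.613\ldots$ and $2.774\ldots$. The growth of the number of invariant factors of any given 2--adic valuation follows. The same problem is solved for the bipartite matrix of Raz and Spieker. The proofs rest on a 2--adic comparison of orthogonal and symplectic invariants, and on the exceptional isogeny of $Sp(4)$ in characteristic 2.
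\end{abstract}

\section{Introduction and notation}

\subsection{The symplectic group}

Let $\Z_2$ denote the ring of 2--adic integers and $\F_2$ its residue field. Let $V$ be the free $\Z_2$--module with symplectic basis $x,y,u,v$, where $\langle x,y\rangle=\langle u,v\rangle=1$, and let $G$ be the group scheme $Sp(V)$. We write $\one$ for the trivial module and put $X=\Lambda^2V$. The character $\chi_E$ of a $G$--module $E$ is a Laurent polynomial, which we evaluate at pairs $g=(z_1,z_2)$ of complex numbers of modulus 1. For example,
\[\chi_V=z_1+z_1^{-1}+z_2+z_2^{-1},\qquad
\chi_X=2+(z_1+z_1^{-1})(z_2+z_2^{-1}).\]
Every module is the direct sum of an \emph{even} and an \emph{odd} submodule, according to the parity of $\lambda_1+\lambda_2$ for its weights $(\lambda_1,\lambda_2)$. We write $\End E$ for the module of all linear maps $E\to E$; the word \emph{endomorphism} is reserved for the equivariant ones.

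A module is \emph{tilting} if both it and its dual are filtered by induced modules $\nabla(\lambda)$. Examples are $\one$, $V$ and $X$. We use the following facts, over $\Z_2$ and over $\F_2$; see \cite{Do} and \cite[Chapter II.E]{J}. Direct sums, direct summands and tensor products of tilting modules are tilting. There is one indecomposable tilting module $T(\lambda)$ for each highest weight $\lambda_1\geq\lambda_2\geq0$, and its endomorphism ring is local with residue field $\F_2$. The characters of the $T(\lambda)$ form a basis of the polynomial ring $\Z[\chi_V,\chi_X]$, so a tilting module is determined by its character. Reduction modulo 2 is a bijection on isomorphism classes of tilting modules and commutes with taking $\Hom_G$ between them. We use the same letter for a tilting module and its reduction, and write $[E:T]$ for the multiplicity of an indecomposable $T$ as a direct summand of $E$.

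\subsection{Matchings}

Let $k$ be a positive even integer. The union of two perfect matchings $a$ and $b$ of $\{1,\dots,k\}$ consists of disjoint cycles, a common edge counting as a cycle of length two. Let $c(a,b)$ be their number. The \emph{matchings connectivity matrix} $M_k$ has rows and columns indexed by the perfect matchings, with $M_k(a,b)=1$ if $c(a,b)=1$ and $M_k(a,b)=0$ otherwise. Its \emph{bipartite} version $M'_k$ is the submatrix given by the matchings that join the first $k/2$ points to the last $k/2$.

For a matrix $N$ over $\Z_2$, the \emph{rank modulo $2^e$}, written $\rk_eN$, is the number of invariant factors of $N$ that are not divisible by $2^e$. It is also the least inner dimension of a factorisation $N\equiv N'N''\pmod{2^e}$. Hence it is subadditive, and it does not increase when $N$ is multiplied by another matrix. For a tilting module $E$, let $\rho_e(E)$ be the rank modulo $2^e$ of the pairing $(E^*)^G\times E^G\to\Z_2$. Implied constants will depend on $e$ only.

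Raz and Spieker \cite{RS} showed, in their work on the log-rank conjecture, that $M'_k$ has rational rank $\binom{k-2}{k/2-1}$. Cygan, Kratsch and Nederlof \cite{CKN} proved that $\rk_1M_k=2^{k/2-1}$, and based their algorithms for Hamiltonicity on this fact. Curticapean, Lindzey and Nederlof \cite{CLN} found that the rational rank of $M_k$ is $4^k$ up to polynomial factors, and drew attention to the dependence of the rank on the modulus. They gave lower bounds modulo odd primes, by a product construction which, as they note, needs a field. For the moduli $4,8,16,\dots$ these results place the base of the exponential growth between $\sqrt2$ and 4. We know of no earlier improvement on either end, even modulo 4. The exact base is found in Section~\ref{growth}. Odd moduli are not treated here.

\section{Determining the rate of growth}\label{growth}

Put $\theta_i=2\cos(\pi/2^i)$, and for $i\geq-1$ set
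\begin{align*}
r_{4i+1}&=\theta_{i+1}+\theta_{i+2},& r_{4i+2}&=\theta_{i+1}+\theta_{i+3},\\
r_{4i+3}&=\theta_{i+2}\,\theta_{i+3},& r_{4i+4}&=\theta_{i+2}\,\theta_{i+4}.
\end{align*}
For every $e\geq1$ we prove that, up to polynomial factors, $\rk_eM_k$ is $r_e^k$ (Theorem~\ref{main}) and $\rk_eM'_k$ is $\theta_{e+1}^k$ (Theorem~\ref{bip}). The first values, rounded, are as follows.
\[\begin{array}{c|cccccccc}
2^e&2&4&8&16&32&64&128&256\\\hline
r_e&1.414&1.848&2.613&2.774&3.262&3.376&3.625&3.678
\end{array}\]

The starting point is an idea of Domokos and Frenkel \cite{DF}. They arrange the scalar products of $2\mu$ vectors of a split orthogonal space of dimension $2\nu$ in a skew-symmetric matrix, and show that its Pfaffian is divisible by $2^{\mu-\nu}$. For symplectic scalar products this Pfaffian would vanish as soon as $\mu>\nu$. Thus orthogonal invariants obey the symplectic relations up to corrections, and a correction involving many vectors carries a proportionally high power of 2. We apply this principle to a superspace of dimension $(2|2)$, with $Sp(4)$ as the symplectic group. The Pfaffian itself, and their device of substituting fixed vectors into an invariant, reappear in Lemma~\ref{X}.

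Other ingredients also have precedents. Treating signs as 2--adically small corrections recalls Valiant's evaluation of permanents modulo $2^e$ \cite{Va}. Tilting modules were sorted by the valuations of their traces by Heidersdorf and Wenzl \cite{HW}. The $\theta_i$ are Frobenius--Perron dimensions in the categories of Benson and Etingof \cite{BE}.

We begin with two propositions over $\Z_2$ that bound $\rk_eM_k$ from both sides in terms of $G$.

\begin{proposition}\label{upper}
We have $\rk_eM_k=O\left(k^{2e-2}\rho_{e+2}(V^{\otimes k})\right)$.
\end{proposition}

\begin{proof}
The words $w$ of length $k$ in the letters $x,y,u,v$ form a basis of $V^{\otimes k}$. Say that $w$ \emph{fits} a matching $a$ if the ends of each edge of $a$ carry either $x$ and $y$ or $u$ and $v$. In that case list the edges one after another, each with its $x$ or $u$ end first. Let $t_a(w)$ be the sign of the resulting permutation, and let $s_a(w)$ be the sign obtained in the same way from the $xy$ edges alone. Put $t_a(w)=0$ if $w$ does not fit $a$. Up to sign and a permutation of the places, the vector $t_a$ is a tensor power of $x\otimes y-y\otimes x+u\otimes v-v\otimes u$. So $t_a$ and the linear form $t_a^{\mathsf T}$ are $G$--invariant.

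Suppose that $w$ fits both $a$ and $b$ and has $h$ letters $x$, and that $c'$ of the $c=c(a,b)$ cycles carry the letters $x,y$. Then $t_a(w)t_b(w)=(-1)^{k/2-c}$, this being the sign of a permutation of $k/2$ points with $c$ cycles. Likewise $s_a(w)s_b(w)=(-1)^{h-c'}$. Each cycle can be labelled in two ways by $x,y$ and in two ways by $u,v$. Summing over such words that begin with $x$, we find
\begin{equation}\label{super}
\sum_w(-1)^{h+k/2}s_a(w)s_b(w)t_a(w)t_b(w)=(2-2)^{c-1}=M_k(a,b).
\end{equation}

Let $q_x,q_y$ be the coordinate projections of $V$ onto $x$ and $y$, and let $q=q_x+q_y$. An upper index will show the place in which an operator acts. On the words that fit $a$, multiplication by $s_a(w)$ is the operator
\[\Sigma_a=\prod_i\left(1-2q_y^{(i)}\right)\prod_{\{i,j\}}\left(1-2q^{(i)}q^{(j)}\right).\]
Here $i$ runs over the left ends of the edges of $a$, and $\{i,j\}$ over the pairs of left ends of crossing edges. Thus \eqref{super} reads
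\[M_k(a,b)=(-1)^{k/2}\,t_a^{\mathsf T}\,\Sigma_a\,q_x^{(1)}\prod_{i=1}^k\left(1-2q_x^{(i)}\right)\Sigma_b\,t_b.\]
Multiply out and discard the multiples of $2^e$. There are $O(k^2)$ possible factors, and the presence of a factor in $\Sigma_a$ depends on $a$ alone. So modulo $2^e$ the matrix $M_k$ is a sum of $O(k^{2e-2})$ matrices, each obtained from a matrix
\[N(a,b)=\pm2^s\,t_a^{\mathsf T}Pt_b\qquad(0\leq s<e)\]
by replacing some rows and columns by zero. The operator $P$ is the product of $q_x^{(1)}$ and $s$ operators of the forms $q_x^{(i)}$, $q_y^{(i)}$, $q^{(i)}q^{(j)}$. If $P\neq0$, it acts as $q_x$, $q_y$ or $q$ in $d\leq2s+1$ places, and as the identity in the others.

We may replace $P$ by its average $\bar P$ under conjugation by the compact group $K=Sp(4,\C)\cap U(4)$. We claim that the entries of $\bar P$ are rational numbers of 2--adic valuation at least $-s-2$. Granting this, $2^{s+2}\bar Pt_b$ lies in $(V^{\otimes k})^G$, whence $\rk_eN=\rk_{e+2}(4N)\leq\rho_{e+2}(V^{\otimes k})$, and the proposition follows.

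For $\gamma$ uniformly distributed in $K$, the vector $\gamma x=(\zeta_1,\dots,\zeta_4)$ is uniformly distributed on the unit sphere, and $\gamma y=(-\bar\zeta_2,\bar\zeta_1,-\bar\zeta_4,\bar\zeta_3)$. The entries of $\bar P$ are therefore integer combinations of the numbers
\[\int\prod_{i=1}^4|\zeta_i|^{2n_i}=\frac{3!\,n_1!\,n_2!\,n_3!\,n_4!}{(d+3)!},\qquad n_1+\dots+n_4=d.\]
If $\sigma$ denotes the sum of the binary digits, this number has valuation $\sigma(d+3)-2-\sum\sigma(n_i)$. So it suffices to have
\begin{equation}\label{digits}
\sum\sigma(n_i)\leq s+\sigma(d+3).
\end{equation}
Now $\sigma(n)\leq\lceil n/2\rceil$, with strict inequality for $n\geq4$, and
\[\sum\lceil n_i/2\rceil\leq\lfloor d/2\rfloor+2\leq s+2.\]
This proves \eqref{digits} unless $d+3$ is a power of 2. It also proves it for $d\geq13$, since then some $n_i\geq4$, and for $d=5$, $s\geq3$. For $d=1$ the left side of \eqref{digits} is 1. Only the case $d=5$, $s=2$ remains.

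In that case $P=q_x\otimes q^{\otimes4}$ in the five places concerned. This is conjugate to $q_y\otimes q^{\otimes4}$, so $2\bar P$ is the average of $q^{\otimes5}$. The matrix $\gamma q\gamma^{-1}$ is a quaternionic projection of rank one. Its entries are, up to sign, among $0,\eta,1-\eta,\alpha_1,\alpha_2,\bar\alpha_1,\bar\alpha_2$. Here $\eta=|\zeta_1|^2+|\zeta_2|^2$ has density $6\eta(1-\eta)$ on $[0,1]$, and for given $\eta$ the pair $(\alpha_1,\alpha_2)$ is uniform on the sphere $|\alpha_1|^2+|\alpha_2|^2=\eta(1-\eta)$. Hence the entries of $2\bar P$ are integer combinations of the numbers
\[\frac{i!\,j!}{(i+j+1)!}\cdot6\int_0^1\eta^n\,d\eta,\qquad i+j\leq2,\quad n\leq7.\]
These have valuation at least $-1+1-3=-3$. So the entries of $\bar P$ have valuation at least $-4$, as claimed.
\end{proof}

\begin{proposition}\label{lower}
Let $S$ be an indecomposable summand of $V^{\otimes l}$, $l\geq1$. Then $\chi_S(z,-1)$ is divisible by $\chi_V(z,-1)=z+z^{-1}-2$. If the value of the quotient at $z=1$ is not divisible by $2^e$, then $\rk_eM_{2l}\geq[V^{\otimes l}:S]^2$.
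\end{proposition}

\begin{proof}
Let $A$ be the Brauer algebra over $\Z_2$ on $l$ strands with loop value 0. Its basis consists of the perfect matchings of two rows of $l$ points. The \emph{closure} of such a diagram is formed by adding $l$ arcs that join corresponding points of the two rows. Define a linear form $\phi$ on $A$ by $\phi(a)=1$ if the closure of the diagram $a$ is a single loop, and $\phi(a)=0$ otherwise. Then $\phi(ab)=\phi(ba)$, and the matrix $(\phi(ab))$ is $M_{2l}$ with its columns permuted.

Let $(ij)$ be a transposition, and $[ij]$ the diagram that joins $i$ to $j$ in both rows and is the identity elsewhere. Put
\[\Omega=l-2\sum_{i<j}\bigl((ij)-[ij]\bigr).\]
Multiplying $a$ by $(ij)$ and by $[ij]$ reconnects the $i$th and $j$th closing arcs in the two other possible ways. If the closure of $a$ has several loops, then both reconnections or neither give a single loop, so $\phi(a\Omega)=0$. If it is a single loop, orient it, and let $o_i=\pm1$ be the direction of the $i$th arc. Exactly one reconnection leaves a single loop, namely $[ij]$ if $o_i=o_j$, and $(ij)$ otherwise. So in this case
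\[\phi(a\Omega)=l+2\sum_{i<j}o_io_j=\Bigl(\sum o_i\Bigr)^2,\]
the square of the winding number of the loop.

Make $V$ a superspace with $x,y$ even and $u,v$ odd, and replace the form on the $xy$ plane by the symmetric one with $(x,y)=(y,x)=1$. The superdimension is 0, so $A$ acts on $V^{\otimes l}$ by permutations and contractions, with the usual rule of signs (cf.\ \cite{BSR}). This action preserves the weight spaces. The supertrace of the product of a diagram $a$ and the torus element $(z,1)$ has one factor $z^n+z^{-n}-2$ for each loop of the closure, $n$ being the winding number. Divide this supertrace by $z+z^{-1}-2$ and put $z=1$. By the previous paragraph the result is $\phi(a\Omega)$. By linearity this holds for all $a\in A$.

Modulo 2 the signs disappear and we have the symplectic action of the Brauer algebra. By the first fundamental theorem for the symplectic group \cite{CP}, $A$ maps onto the ring of endomorphisms of $V^{\otimes l}$ over $\F_2$. So $A/\mathrm{rad}\,A$ has a direct factor belonging to $S$, which is the algebra of $\mu\times\mu$ matrices over $\F_2$, where $\mu=[V^{\otimes l}:S]$. As $A$ is finite over $\Z_2$, the matrix units of this factor lift to matrix units $\epsilon_{ij}\in A$. The idempotent $\epsilon_{11}$ is primitive, and modulo 2 it projects onto a copy of $S$. Thus $\epsilon_{11}V^{\otimes l}$ has the same weights as $S$. A vector of weight $\lambda$ has parity $\lambda_2$ in the superspace, so the supertrace of $\epsilon_{11}$ times $(z,1)$ is $\chi_S(z,-1)$.

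This proves the divisibility, and shows that the value in the statement is $\phi(\epsilon_{11}\Omega)$. Finally,
\[\phi\left(\epsilon_{ij}\cdot\epsilon_{j'1}\Omega\epsilon_{1i'}\right)=\delta_{ii'}\delta_{jj'}\,\phi(\epsilon_{11}\Omega).\]
So $\phi(\epsilon_{11}\Omega)$ times the identity matrix of size $\mu^2$ factors through $M_{2l}$.
\end{proof}

We now need to count invariants of $G$ according to the powers of 2 that they carry. For modules $Y$ and $E$, let $I_Y(E)$ be the image of the partial trace
\[\tr_Y:(E\otimes\End Y)^G\to E^G.\]
These subspaces are preserved by $G$--maps $E\to E'$ and by tensoring with an invariant. Moreover $I_{Y\oplus Y'}=I_Y+I_{Y'}$, and $I_Y(Y\otimes E)$ is all of $(Y\otimes E)^G$. For tilting $Y$ and $E$, put
\[d_Y(E)=\dim E^G/I_Y(E),\quad\mbox{computed over }\F_2.\]
This is additive in $E$. It therefore defines a linear form on $\Z[\chi_V,\chi_X]$, which vanishes on the ideal generated by the characters of the summands of $Y$.

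Define the \emph{order} $\ord Y$ to be the least valuation of the trace of an endomorphism of $Y$ over $\Z_2$. The order of a direct sum is the minimum of the orders of the summands. Over $\Z_2$, pairing an element of $I_Y(E)$ with an invariant linear form gives such a trace. By Nakayama's lemma, $E^G$ is spanned by $I_Y(E)$ and $d_Y(E)$ further elements. Hence
\begin{equation}\label{rhod}
\rho_j(E)\leq d_Y(E)\qquad\mbox{if }\ord Y\geq j.
\end{equation}

Let $\omega$ be the cyclic permutation of the factors of $X^{\otimes3}$, and let $Z$ be the image of the idempotent $(1+\omega+\omega^2)/3$. It is a tilting module.

\begin{lemma}\label{X}
Over $\F_2$ we have $d_V(X^{\otimes m})=\binom m{\lfloor m/2\rfloor}$ for all $m\geq0$. Also $I_X(\one)=0$ and $I_Z(X\otimes X)=0$.
\end{lemma}

\begin{proof}
The wedge product is a unimodular symmetric form $B$ on $X$, which makes $X$ a split orthogonal space of dimension 6. Using $B$, we view invariants in $X^{\otimes m}$ as $m$--linear forms in vectors $\xi_1,\dots,\xi_m\in X$. The vector $\iota=x\wedge y+u\wedge v$ is invariant, and $B(\iota,\iota)=2$. Put $B^{(ij)}=B(\xi_i,\xi_j)$ and $L^{(i)}=B(\xi_i,\iota)$, and call a multilinear product of these a \emph{monomial}. The space $(X\otimes X)^G$ has dimension 2, as in characteristic zero, with basis $B^{(12)}$, $L^{(1)}L^{(2)}$. The corresponding endomorphisms of $X$ have traces 6 and 2, so $I_X(\one)=0$.

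By Adamovich and Rybnikov \cite{AR}, in any characteristic the $G$--invariants in the exterior algebra of $V_1\oplus\dots\oplus V_m$, where $V_i=V$, are generated by the divided powers of the basic quadratic invariants $f_i\in\Lambda^2V_i$ and $f_{ij}\in V_i\otimes V_j$ ($i<j$). The component of multidegree $(2,\dots,2)$ is $X^{\otimes m}$, and only the factors $f_i=\iota$, $f_{ij}$ and $f_{ij}^{(2)}\in(X\otimes X)^G$ can occur there. A product containing a factor $f_{ij}$ is the image, under multiplication, of an invariant in a module of the form $V\otimes E$. So it lies in $I_V$. Consequently $(X^{\otimes m})^G$ is spanned by $I_V$ and the monomials.

Identify $X$ with a space of operators on $V$ by means of the symplectic form, so that $x\wedge y=q$ and $\iota=1$, and put $\bar\xi=B(\xi,\iota)\iota-\xi$. Then $\xi_1\bar\xi_2+\xi_2\bar\xi_1=B^{(12)}$, so $V$ is a half-spin module for $X$. The usual formula for the trace of a product of four vectors on a half-spin module, here of dimension 4, reads
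\[\tr(\xi_1\bar\xi_2\xi_3\bar\xi_4)=B^{(12)}B^{(34)}-B^{(13)}B^{(24)}+B^{(14)}B^{(23)}.\]
The right side is the Pfaffian $\Pf^{(1234)}$ of \cite{DF}. It thus lies in $I_V$, and so does the form obtained from it by putting $\xi_4=\iota$. Draw the indices on a line, each $B^{(ij)}$ as an arc above it, and each $L^{(i)}$ as an upward ray. The two relations just found replace a diagram having a crossing by two diagrams with fewer crossings. So $(X^{\otimes m})^G/I_V$ is spanned by the monomials without crossings, of which there are $\binom m{\lfloor m/2\rfloor}$.

To see that these are independent, substitute $\xi_i=\alpha_iq+\alpha'_i\iota$. These vectors are fixed by the subgroup $SL(2)\times SL(2)$ of $G$. An element of $I_V$ then becomes the trace of an operator on $V$ commuting with this subgroup. Such an operator is scalar on the $xy$ plane and on the $uv$ plane, so its trace is zero. On the other hand, $L^{(i)}$ becomes $\alpha_i$ and $B^{(ij)}$ becomes $\alpha_i\alpha'_j+\alpha'_i\alpha_j$. The lexicographically first term of a monomial has its primed letters exactly at the right ends of the arcs. These ends determine a diagram without crossings, so the independence follows. In particular $I_V(X\otimes X)=0$.

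An element of $I_Z(X\otimes X)$ arises from an invariant $f\in X^{\otimes8}$ by contracting six of its places with the tensor $\epsilon=1+\omega+\omega^2\in X^{\otimes6}$. If $f\in I_V$, the result lies in $I_V(X\otimes X)=0$. So let $f$ be a monomial. Suppose first that a factor $B$ of $f$ joins two of the six places. Contracting $\epsilon$ along an input and an output gives 6 times the identity plus twice the transposition, which is zero. Contracting it along two inputs or two outputs gives $\Pf^{(1234)}\in I_V$. Either way the result is zero. Otherwise at least four of the six places carry a factor $L$. Each term of $\epsilon$ is a perfect matching of the six places, so it joins two of these and produces the factor $B(\iota,\iota)=0$.
\end{proof}

For $-2\leq\beta\leq2$ choose $z$ of modulus 1 with $-z^2-z^{-2}=\beta$, and put $h_\beta=(z,-z)$. Then $\chi_V(h_\beta)=0$ and $\chi_X(h_\beta)=\beta$. Since $\chi_Z(g)=(\chi_X(g)^3+2\chi_X(g^3))/3$ and $\chi_X(h_\beta^3)=\beta^3-3\beta$, we have
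\begin{equation}\label{chiZ}
\chi_Z\equiv\chi_X^3-2\chi_X\pmod{\chi_V}.
\end{equation}
The number $\binom m{\lfloor m/2\rfloor}$ is the integral of $(2\cos t)^m$ against the probability measure $(1+\cos t)\,dt/2\pi$ on $[0,2\pi]$. As $d_V$ vanishes on the multiples of $\chi_V$, Lemma~\ref{X} gives
\begin{equation}\label{dV}
d_V(E)\leq\max_{-2\leq\beta\leq2}|\chi_E(h_\beta)|
\end{equation}
for every tilting module $E$.

\medskip

Higher powers of 2 are reached by means of the exceptional isogeny $\tau:G\to G$ over $\F_2$; see \cite{St}. Its differential kills the short root vectors, and on the torus it is $\tau(z_1,z_2)=(z_1z_2,z_1/z_2)$. We use the latter formula for complex points too. The fibres are then the pairs $\{g,-g\}$, and
\begin{equation}\label{rec}
\chi_X(g)=2+\chi_V(\tau g),\qquad\chi_V(g)^2=4+2\chi_V(\tau g)+\chi_V(\tau^2g).
\end{equation}
For a module $E$ over $\F_2$, let $E^\tau$ be its pullback along $\tau$, and put $FE=V\otimes E^\tau$. Thus $\chi_{FE}(g)=\chi_V(g)\chi_E(\tau g)$. The next lemma is the analogue for $\tau$ of the tensor product theorems of Andersen, Haboush and Donkin for the Steinberg module (see \cite{J}).

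\begin{lemma}\label{F}
The functor $F$ is an equivalence from the tilting modules over $\F_2$ to the odd tilting modules over $\F_2$.
\end{lemma}

\begin{proof}
Write $V$ as a tensor product of two planes, with $x,u,v,y$ as the product basis. The short root vectors act as the raising and lowering operators of the two factors, so they generate the algebra $\End V$. They act as zero on $E^\tau$. Hence $F$ is fully faithful, and the submodules of $FE$ are the $FE'$ with $E'$ a submodule of $E$.

It follows that $F\nabla(\lambda)$ has a simple socle, of highest weight $\lambda'=(\lambda_1+\lambda_2+1,\lambda_1-\lambda_2)$. Half the sum of the positive roots is $(2,1)$, and $\tau$ pulls $\lambda+(2,1)$ back to $\lambda'+(2,1)$. By Weyl's formula, $F\nabla(\lambda)$ therefore has the character of $\nabla(\lambda')$. Frobenius reciprocity gives a map $F\nabla(\lambda)\to\nabla(\lambda')$ that is non-zero in weight $\lambda'$. It is injective on the socle, so it is an isomorphism. As $F$ commutes with duality, we get $FT(\lambda)=T(\lambda')$. Every odd dominant weight has the form $\lambda'$.
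\end{proof}

\begin{lemma}\label{order}
For $n\geq0$ we have $\ord F^nV=2n+2$, $\ord F^nX\geq2n+1$ and $\ord F^nZ\geq2n+2$.
\end{lemma}

\begin{proof}
The module $F^n\one$ has dimension $4^n$ and only scalar endomorphisms, so its order is $2n$. As $V=F\one$, the first assertion follows.

For tilting modules write $Y\prec S$ if $Y$ is a summand of $S\otimes Q$ for some tilting $Q$, and $I_Y(\End S)=0$ over $\F_2$. By Lemma~\ref{X} we have $Z\prec X\prec\one$. So it suffices to show that $Y\prec S$ implies both $\ord Y>\ord S$ and $FY\prec FS$.

Over $\Z_2$, the partial trace over $Q$ is a trace-preserving $G$--map $\End Y\to\End S$. Every endomorphism of $Y$ lies in $I_Y(\End Y)$, so its image lies in $I_Y(\End S)$ and is twice an endomorphism of $S$. Hence $\ord Y>\ord S$.

Over $\F_2$, the module $FY$ is a summand of $V\otimes S^\tau\otimes Q^\tau$. Being self-dual, $V$ is a summand of $V^{\otimes3}$, so $FY$ is a summand of $FS\otimes(V\otimes FQ)$. Now take an endomorphism of $FS\otimes FY$. Its partial trace over the factor $V$ of $FY$ is an endomorphism of $F(S\otimes Y)$, hence equals $Ff$ for an endomorphism $f$ of $S\otimes Y$. Its partial trace over all of $FY$ is then $F(\tr_Yf)=0$.
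\end{proof}

For a tilting module $E$, Lemma~\ref{F} allows us to define a tilting module $\Psi E$ by $F\Psi E\cong V\otimes E_{\rm even}$. Then $\chi_{\Psi E}(\tau g)=\frac12(\chi_E(g)+\chi_E(-g))$, and so
\begin{equation}\label{mean}
\chi_{\Psi^nE}(h)=2^{-n}\sum_{\tau^ng=h}\chi_E(g).
\end{equation}

\begin{lemma}\label{step}
For tilting modules $Y$ and $E$ we have $d_{FY}(E)\leq d_V(E)+d_Y(\Psi E)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{F}, $(\Psi E)^G\cong\Hom_G(V,F\Psi E)=\Hom_G(V,V\otimes E)$. Composing with $\tr_V$ gives a surjection $(\Psi E)^G\to I_V(E)$. It suffices to see that this maps $I_Y(\Psi E)$ into $I_{FY}(E)$. Let $f:Y\to\Psi E\otimes Y$ be a $G$--map. The map
\[Ff:V\otimes Y^\tau\to F\Psi E\otimes Y^\tau\subseteq V\otimes E\otimes Y^\tau\]
has partial trace $F(\tr_Yf)$ over $Y^\tau$. So its partial trace over $FY=V\otimes Y^\tau$ is the image of $\tr_Yf$.
\end{proof}

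To apply \eqref{mean} to tensor powers of $V$, define for $-2\leq\beta\leq2$
\[R_{-1}(\beta)=\beta-2,\qquad R_0(\beta)=0,\qquad R_n=\sqrt{4+2R_{n-1}+R_{n-2}}\quad(n\geq1).\]
By \eqref{rec} and induction, $|\chi_V(g)|\leq R_n(\beta)$ whenever $\tau^ng=h_\beta$. Equality is attained by choosing at each step a preimage on which $\chi_V\geq0$. So for even $l>0$,
\begin{equation}\label{size}
2^{-n}R_n(\beta)^l\leq\chi_{\Psi^n(V^{\otimes l})}(h_\beta)\leq R_n(\beta)^l.
\end{equation}
For $n\geq1$ the function $R_n$ is strictly increasing. Also
\begin{equation}\label{compare}
R_i(2)\leq R_n(0)\qquad(0\leq i<n),
\end{equation}
because the recursion is monotone and the initial values $R_{-1}(2)=R_0(2)=0$ do not exceed $R_{n-i-1}(0)$ and $R_{n-i}(0)$. From $\theta_{i+1}^2=2+\theta_i$ one checks that $r_e^2=4+2r_{e-2}+r_{e-4}$. As $r_{-3}=-2$, $r_{-2}=\sqrt2-2$ and $r_{-1}=r_0=0$, it follows that
\[r_{2n-1}=R_n(0),\qquad r_{2n}=R_n(\sqrt2).\]

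Now fix $e\geq1$, and choose $n$, $Y$, $T$ and a set $\mathcal B$ of real numbers as follows:
\[\begin{array}{llll}
e=2n-1:&Y=V\oplus X,&T=\one,&\mathcal B=\{0\};\\
e=2n:&Y=V\oplus Z,&T=X,&\mathcal B=\{0,\pm\sqrt2\}.
\end{array}\]
In both cases $r_e=R_n(\max\mathcal B)$, and $\ord F^nY\geq e+2$ by Lemma~\ref{order}. By \eqref{chiZ}, a linear form on $\Z[\chi_V,\chi_X]$ that kills the ideal generated by the characters of the two displayed summands of $Y$ is a linear combination of the evaluations at $h_\beta$, $\beta\in\mathcal B$. This applies to $d_Y$. Therefore \eqref{rhod}, Lemma~\ref{step}, \eqref{dV}, \eqref{size} and \eqref{compare} give
\begin{equation}\label{rho}
\rho_{e+2}(V^{\otimes k})\leq\sum_{i=0}^{n-1}d_V\left(\Psi^i(V^{\otimes k})\right)+d_Y\left(\Psi^n(V^{\otimes k})\right)=O(r_e^k).
\end{equation}

For the lower bound we apply Proposition~\ref{lower} to $S=F^nT$. This module is indecomposable: the endomorphisms of $X$ over $\F_2$ are spanned by the identity and a map of square zero. We have
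\[\chi_S(z,-1)=\chi_V(z,-1)\,\chi_{F^{n-1}T}(-z,-z).\]
The module $F^{n-1}T$ is either even or odd, so at $z=1$ the second factor is $\pm4^{n-1}\dim T$. Its valuation is $e-1$, as required.

It remains to find many copies of $S$. If $T$ were a summand of $Y\otimes Q$ with $Q$ tilting, the partial trace of the projection over $Q$ would be an endomorphism of $Y$ with trace $\dim T$. This is impossible, since $\ord Y$ exceeds the valuation of $\dim T$. Hence
\[[E:T]=\sum_{\beta\in\mathcal B}\kappa_\beta\,\chi_E(h_\beta)\]
for all tilting $E$, with real constants $\kappa_\beta$. The constant belonging to $\max\mathcal B$ is positive. Indeed, $\kappa_0=1$ in the first case, while in the second, taking $E=X$ and $E=X\otimes X$ gives $\kappa_{\sqrt2}-\kappa_{-\sqrt2}>0$ and $\kappa_{\sqrt2}+\kappa_{-\sqrt2}\geq0$. By \eqref{size}, for large even $l$ the multiplicity $[\Psi^n(V^{\otimes l}):T]$ is at least a positive constant times $r_e^l$.

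Next, $F^n\Psi^nE$ is a summand of $F^n\one\otimes E$. Indeed, by induction it is a summand of $F(F^{n-1}\one\otimes\Psi E)=(F^{n-1}\one)^\tau\otimes F\Psi E$, and $F\Psi E$ is a summand of $V\otimes E$. The module $F^n\one$ is $T(\lambda)$ for some $\lambda$ with $l_0=\lambda_1+\lambda_2$ odd, so it is a summand of $V^{\otimes(\lambda_1-\lambda_2)}\otimes X^{\otimes\lambda_2}$, where $\lambda_1>\lambda_2$. By \eqref{rec},
\[\Psi X\cong V\oplus\one\oplus\one,\qquad\Psi(V\otimes V)\cong X\oplus V\oplus V\oplus\one\oplus\one,\]
so $V\otimes X$ is a summand of $V^{\otimes3}$. Thus $F^n\one$ is a summand of $V^{\otimes l_0}$, and
\[[V^{\otimes(l+l_0)}:S]\geq[\Psi^n(V^{\otimes l}):T].\]
Proposition~\ref{lower} now bounds $\rk_eM_k$ from below by a positive constant times $r_e^k$, for all large $k\equiv2\pmod4$. The restriction on $k$ can be dropped, because $M_k$ is a submatrix of $M_{k+2}$: add the edge $\{k+1,k+2\}$ to each row matching, and in each column matching rename the point $k$ as $k+2$ and add the edge $\{k,k+1\}$. Together with Proposition~\ref{upper} and \eqref{rho}, this proves

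\begin{theorem}\label{main}
For every $e\geq1$ there are positive constants $C_1$, $C_2$ such that
\[C_1\,r_e^k\leq\rk_eM_k\leq C_2\,k^{2e-2}\,r_e^k\]
for all even $k\geq2$.
\end{theorem}

The sequence $r_1,r_2,\dots$ is strictly increasing, since $R_n(0)<R_n(\sqrt2)<R_n(2)\leq R_{n+1}(0)$. It tends to the rational base 4, and $4-r_e$ has order of magnitude $2^{-e/2}$.

\begin{corollary}
Let $e\geq1$. The number of invariant factors of $M_k$ whose 2--adic valuation is exactly $e-1$ equals $r_e^{k+O(\log k)}$ as $k\to\infty$.
\end{corollary}

\begin{remark}
The fingerprint matrix of \cite{CLN} describes how partial Hamiltonian cycles combine across a separator of $k$ vertices. Up to a permutation of its columns, it is the direct sum of $\binom ki2^{k-i}$ copies of $M_i$ for each even $i$, with $M_0=(1)$. Its rank modulo $2^e$ is therefore $(2+r_e)^k$ up to polynomial factors, as against $6^k$ over the rationals. For $e=1$ the number $2+r_e$ is also the base in the running time of the pathwidth algorithm of \cite{CKN}. We do not claim a corresponding algorithm for $e\geq2$.
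\end{remark}

The bipartite matrix is handled by the same steps, with $SL(2)$ in place of $Sp(4)$. Its rank grows at the same rate as that of $M_k$ modulo 2 and modulo 4, and more slowly from the modulus 8 onwards.

\begin{theorem}\label{bip}
For every $e\geq1$ there are positive constants $C_1$, $C_2$ such that
\[C_1\,\theta_{e+1}^k\leq\rk_eM'_k\leq C_2\,k^{2e-2}\,\theta_{e+1}^k\]
for all even $k\geq2$.
\end{theorem}

\begin{proof}
In this proof $V$ has basis $x,y$, the group is $G=SL(2)$, and $\chi_V(z)=z+z^{-1}$. Let $k=2l$. The rows and columns of $M'_k$ are indexed by permutations $a,b\in\mathfrak S_l$, and the entry is 1 exactly when $a^{-1}b$ is an $l$--cycle. Declare $x$ even and $y$ odd. Then the entry is the supertrace of $q_x^{(1)}a^{-1}b$ on $V^{\otimes l}$, since the cycle through 1 contributes the factor 1 and any other cycle contributes $1-1$.

The signed action of $a$ is its ordinary action $t_a$ times the product of the operators $1-2q_y^{(i)}q_y^{(j)}$ over the inversions of $a$. Taking the supertrace inserts the factors $1-2q_y^{(i)}$. Multiplying out as in Proposition~\ref{upper}, we are led to $O(k^{2e-2})$ matrices $\pm2^s\tr(t_a^{-1}t_bP)$, with $P$ acting in $d\leq2s+1$ places. The entries of the average $\bar P$ over $SU(2)$ are integer combinations of the numbers $\int_0^1\eta^i(1-\eta)^{d-i}\,d\eta$. These have valuation at least $-\log_2(d+1)\geq-s-1$. So $2^{s+1}t_b\bar P$ is an invariant in $\End(V^{\otimes l})\cong V^{\otimes k}$, and
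\[\rk_eM'_k=O\left(k^{2e-2}\rho_{e+1}(V^{\otimes k})\right).\]

Let $\tau$ be the Frobenius map, so that $\tau z=z^2$. Lemmas~\ref{F} and \ref{step} and formula \eqref{mean} hold with the same proofs, now with $\lambda'=2\lambda+1$. The module $F^n\one$ has dimension $2^n$ and order $n$. The linear forms $d_V$ and $[\,\cdot:\one]$ on $\Z[\chi_V]$ kill the multiples of $\chi_V$ and take the value 1 at 1, so both are the evaluation at $z=\sqrt{-1}$. The maximum of $|\chi_V|$ on $\tau^{-n}(\sqrt{-1})$ is $\theta_{n+1}$. Applying \eqref{rhod} to $F^eV=F^{e+1}\one$, we get
\[\rho_{e+1}(V^{\otimes k})\leq\sum_{n=0}^ed_V\left(\Psi^n(V^{\otimes k})\right)=O(\theta_{e+1}^k).\]
This gives the upper bound.

The module $S=F^e\one=T(2^e-1)$ is a summand of $V^{\otimes(2^e-1)}$. As before, for even $m$ and $l=m+2^e-1$,
\[[V^{\otimes l}:S]\geq[\Psi^e(V^{\otimes m}):\one]\geq2^{-e}\theta_{e+1}^m.\]
Repeat the proof of Proposition~\ref{lower} with $A=\Z_2\mathfrak S_l$, which maps onto the endomorphism ring of $V^{\otimes l}$ over $\F_2$ by \cite{CP}. Now $\phi$ is the indicator function of the $l$--cycles, and we take $\Omega=l$. The supertrace of $a$ times the torus element $z$ has one factor $z^n-z^{-n}$ for each cycle of length $n$. Dividing by $z-z^{-1}$ and putting $z=1$ gives $\phi(a\Omega)$. For $\epsilon_{11}$ the supertrace is
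\[(\sqrt{-1})^{-l}\chi_S(\sqrt{-1}\,z)=\pm(z-z^{-1})\,\chi_{F^{e-1}\one}(-z^2),\]
so $\phi(\epsilon_{11}\Omega)=\pm2^{e-1}$. Hence $\rk_eM'_{2l}\geq[V^{\otimes l}:S]^2$. The construction that embeds $M_k$ in $M_{k+2}$ also embeds $M'_k$ in $M'_{k+2}$, with $k+1$ put on the first side and $k+2$ on the second. The lower bound follows for all even $k$.
\end{proof}

\end{document}
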